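\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}

\title{On the equivalence of homogeneous Besov norms\\ for non-negative $1D$ Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cH=-\partial_x^2+V(x)$ be a non-negative Hamiltonian on the real line with
$$(1+|x|)V(x)\in L^1(\R).$$
We give a short, self-contained proof that the homogeneous Besov norms generated by $\cH$
are equivalent to the classical ones for $1/p-1<s<1/p$. This contains the theorem of
Georgiev and Giammetta, who assumed faster decay of $V$, absence of a zero resonance and
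$s\ge 0$. The proof uses no scattering theory. It rests on two elementary estimates for the
resolvent at negative energies, and it treats all frequencies at once.
\end{abstract}

\section{Introduction}

Let $\cH_0=-\partial_x^2$ and $\cH=-\partial_x^2+V(x)$, where $V$ is a real short range
potential on $\R$. The wave operators
$$W_\pm=s-\lim_{t\to\pm\infty}e^{it\cH}e^{-it\cH_0}$$
carry estimates for the free flow over to the perturbed one, because
\begin{equation}\label{eq.int}
g(\cH)W_\pm=W_\pm\, g(\cH_0)
\end{equation}
for bounded Borel functions $g$. The resulting estimates are expressed in norms built on
$\cH$, and these have to be compared with the classical norms. Cuccagna, Georgiev and
Visciglia \cite{CGV} proved that
\begin{equation}\label{eq.sob}
\|\cH^{s/2}f\|_{L^2(\R)}\sim\|\cH_0^{s/2}f\|_{L^2(\R)},\qquad 0\le s<1/2,
\end{equation}
when $V$ is a Schwartz function, $\cH\ge0$, and the transmission coefficient at zero energy
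is $0$ or $1$. In general \eqref{eq.sob} fails for $s=1/2$ (see Theorem 1 in \cite{GG1}).

To pass to the Besov scale, fix an even non-negative
$\varphi\in C_0^\infty(\R\setminus\{0\})$ with $\sum_{j\in\Z}\varphi(\tau/2^j)=1$ for
$\tau\ne0$, and set
\begin{equation}\label{eq.bes}
\|f\|_{\dot B^s_{p,\cH}(\R)}=\Bigg(\sum_{j\in\Z}2^{2js}
\bigg\|\varphi\bigg(\frac{\sqrt{\cH}}{2^j}\bigg)f\bigg\|_{L^p(\R)}^2\Bigg)^{1/2}.
\end{equation}
The space $\dot B^s_{p,\cH}(\R)$ is the completion of the Schwartz class $S(\R)$ in this
norm. For $V=0$ it is the classical space $\dot B^s_p(\R)$.

Georgiev and Giammetta (Theorem 2 in \cite{GG1}) obtained the equivalence
\begin{equation}\label{eq.GG}
\|f\|_{\dot B^s_{p,\cH}(\R)}\sim\|f\|_{\dot B^s_p(\R)},\qquad 1<p<\infty,\quad 0\le s<1/p,
\end{equation}
assuming that $(1+|x|)^\gamma V\in L^1(\R)$ for some $\gamma>1+1/p$, that $\cH$ has no
eigenvalues, and that zero is not a resonance. They expand the kernel of
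$\varphi(\sqrt\cH/M)$ separately at low and at high energies. This requires weighted H\"older
bounds for the Jost functions and H\"older bounds for the scattering coefficients. Their
argument also uses inequalities in Lorentz spaces and the $L^p$ boundedness of $W_\pm$. The
sequel \cite{GG2} treats the Sobolev spaces $\dot H^s_p(\R)$ by related methods. For barrier
potentials see \cite{BZ}, and for dimensions $n\ge3$ see \cite{DP}.

The goal of this work is a proof of \eqref{eq.GG} that needs none of these tools. As in
\cite{CGV} and \cite{GG1}, we reduce the problem to an almost orthogonality estimate. Ours
reads
\begin{equation}\label{eq.ao0}
\bigg\|\varphi\bigg(\frac{\sqrt{\cH}}{M}\bigg)\varphi\bigg(\frac{\sqrt{\cH_0}}{\Lambda}\bigg)f
\bigg\|_{L^p(\R)}\le C\min\bigg\{\Big(\frac{\Lambda}{M}\Big)^{1/p},
\Big(\frac{M}{\Lambda}\Big)^{1-1/p}\bigg\}\|f\|_{L^p(\R)}
\end{equation}
for all $M,\Lambda>0$. The simplification comes from comparing the resolvents of $\cH$ and
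$\cH_0$ at the point $-M^2$, where nothing oscillates, instead of the spectral kernels. One
identity, \eqref{eq.id} below, controls the difference of the resolvents for every $M>0$. The
resulting bound is symmetric in $\cH$ and $\cH_0$, so it gives both inequalities in
\eqref{eq.GG}.

The supporting devices are known, and we prove the versions that we need. They are the ground
state representation (see \cite{FS} and the references therein), Agmon's exponential weights
\cite{A}, and the commutator method of Jensen and Nakamura \cite{JN1,JN2} (see also
\cite{DP,IMT}). The idea of factoring the Hamiltonian out of the cutoff with the higher
frequency is used in \cite{CGV} and \cite{GG1}.

\section{Assumptions and main results}

We write $\|\cdot\|_p$ for the norm in $L^p(\R)$, and $1/p+1/p'=1$. The potential is
real-valued and satisfies
\begin{equation}\label{eq.V}
\int_\R(1+|x|)\,|V(x)|\,dx<\infty .
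\end{equation}
The Hamiltonian $\cH$ is the self-adjoint operator associated with the closed semibounded form
$$Q(u,v)=\int_\R\big(u'\bar v'+Vu\bar v\big)\,dx,\qquad Q(v)=Q(v,v),\qquad u,v\in H^1(\R).$$
Our only other assumption is
\begin{equation}\label{eq.pos}
\cH\ge0 .
\end{equation}
Since $V\in L^1(\R)$, the essential spectrum of $\cH$ is $[0,\infty)$. Thus \eqref{eq.pos}
holds whenever $\cH$ has no eigenvalues.

Conditions \eqref{eq.V} and \eqref{eq.pos} are assumed throughout. They allow $V=0$, so every
estimate proved for $\cH$ also holds for $\cH_0$. Constants may depend on $V$, $p$, $s$ and
the cutoff functions, but never on the frequencies $M,\Lambda$.

For $M>0$ we set
$$P_M=M^2(\cH+M^2)^{-1},\qquad P_M^0=M^2(\cH_0+M^2)^{-1}.$$
The first estimate says that $P_M$ is localized at the scale $1/M$.

\begin{lem}\label{l.green}
For every $M>0$ the resolvent $(\cH+M^2)^{-1}$ has a real symmetric kernel $G_M$ with
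\begin{equation}\label{eq.green}
|G_M(x,y)|\le \frac{C}{M}\,e^{-M|x-y|/2}.
\end{equation}
\end{lem}

By the Young and H\"older inequalities, it follows that for $1\le p\le\infty$
\begin{equation}\label{eq.P}
\|P_Mf\|_p\le C\|f\|_p,\qquad \|P_Mf\|_\infty\le CM^{1/p}\|f\|_p .
\end{equation}
The second estimate is the key one.

\begin{lem}\label{l.diff}
For every $M>0$, $1\le p\le\infty$ and $f\in L^2\cap L^\infty$ we have
\begin{equation}\label{eq.diff}
\|(P_M-P_M^0)f\|_p\le CM^{-1/p}\|f\|_\infty .
\end{equation}
\end{lem}

These two lemmas lead to the main result.

\begin{theorem}\label{MT}
Suppose that \eqref{eq.V} and \eqref{eq.pos} hold, and let
$$1\le p\le\infty,\qquad -1/p'<s<1/p.$$
Then for all $f\in L^2(\R)$, and in particular for all $f\in S(\R)$,
$$C^{-1}\|f\|_{\dot B^s_p(\R)}\le\|f\|_{\dot B^s_{p,\cH}(\R)}\le C\|f\|_{\dot B^s_p(\R)},$$
where the value $+\infty$ is allowed.
\end{theorem}

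\begin{rem}
The hypotheses of \cite{GG1} imply \eqref{eq.V} and \eqref{eq.pos}, and
$[0,1/p)\subset(-1/p',1/p)$ for $1<p<\infty$. Hence Theorem \ref{MT} contains \eqref{eq.GG}
in full, including $s=0$. It also shows that the non-resonance assumption can be dropped.
\end{rem}

As in \cite{GG1}, there is a consequence for the wave operators. This is the only statement
for which we quote a result from scattering theory.

\begin{corollary}\label{cMT}
In addition to \eqref{eq.V} and \eqref{eq.pos}, suppose that zero is not a resonance or that
$(1+|x|)^2V\in L^1(\R)$. Then for $1<p<\infty$ and $-1/p'<s<1/p$ we have
$$\|W_\pm f\|_{\dot B^s_p(\R)}\le C\|f\|_{\dot B^s_p(\R)},\qquad f\in S(\R).$$
\end{corollary}

Section \ref{s.ker} proves the two lemmas and the $L^p$ bound for the cutoffs of $\cH$.
Section \ref{s.eq} proves the theorem and the corollary. Section \ref{s.jost}, which does not
depend on the other two, proves the Sobolev inequality from which we start.

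\section{Resolvent kernels and functional calculus}\label{s.ker}

Put $Q_M(u,v)=Q(u,v)+M^2\int u\bar v$ and $Q_M(v)=Q_M(v,v)$. Lemma \ref{l.sob} below gives
$\|v\|_\infty^2\le C\|v\|_2\,Q(v)^{1/2}$. Therefore
\begin{equation}\label{eq.QM}
M\|v\|_\infty^2\le C\,Q_M(v),\qquad v\in H^1(\R),\quad M>0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l.green}]
The space $H^1(\R)$ is a Hilbert space with scalar product $Q_M$. By the Riesz representation
theorem, for each $y$ there is a real function $G_M(\cdot,y)\in H^1(\R)$ such that
\begin{equation}\label{eq.rep}
Q_M\big(v,G_M(\cdot,y)\big)=v(y),\qquad v\in H^1(\R).
\end{equation}
The choice $v=G_M(\cdot,x)$ shows that $G_M$ is symmetric. The choice $v=(\cH+M^2)^{-1}f$
shows that it is the kernel of the resolvent.

Fix $y$ and $N>0$, and set $u=G_M(\cdot,y)$ and $w(x)=\exp\big(\min\{M|x-y|/2,N\}\big)$. The
weight $w$ is bounded and Lipschitz, $w(y)=1$, and $|w'|\le Mw/2$. Since $Q\ge0$, we have
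$\|w'u\|_2^2\le\frac14Q_M(wu)$. Using \eqref{eq.rep}, the identity
$(w^2u)'u'=|(wu)'|^2-|w'u|^2$ and \eqref{eq.QM}, we find
$$\|wu\|_\infty\ge u(y)=Q_M(w^2u,u)=Q_M(wu)-\|w'u\|_2^2
\ge\tfrac34Q_M(wu)\ge cM\|wu\|_\infty^2 $$
with $c>0$. Thus $\|wu\|_\infty\le C/M$, and \eqref{eq.green} follows as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.diff}]
The function $u=P^0_Mf=\frac M2e^{-M|\cdot|}*f$ satisfies $\|u\|_\infty\le\|f\|_\infty$ and
$\|u'\|_\infty\le M\|f\|_\infty$. We impose a Dirichlet condition at the origin by setting
$$v(x)=u(x)-u(0)e^{-M|x|}.$$
Then $v\in H^1(\R)$, $v(0)=0$, and
\begin{equation}\label{eq.v}
|v(x)|\le2M|x|\,\|f\|_\infty,\qquad (-\partial_x^2+V+M^2)v=M^2f-2Mu(0)\delta_0+Vv .
\end{equation}
We test this equation against $G_M(\cdot,x)$. By \eqref{eq.rep} the left side gives $v(x)$,
and after rearranging we obtain
\begin{equation}\label{eq.id}
P^0_Mf(x)-P_Mf(x)=u(0)\Big(e^{-M|x|}-2MG_M(x,0)\Big)+\int_\R G_M(x,y)V(y)v(y)\,dy .
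\end{equation}
By \eqref{eq.green} we have $\|G_M(\cdot,y)\|_p\le CM^{-1-1/p}$ for all $y$. Minkowski's
inequality and the bound in \eqref{eq.v} now give
\[
\|P^0_Mf-P_Mf\|_p\le CM^{-1/p}\Big(1+\int_\R|y|\,|V(y)|\,dy\Big)\|f\|_\infty. \qedhere
\]
\end{proof}

The kernel bound \eqref{eq.green} also controls the smooth functional calculus.

\begin{lem}\label{l.bern}
Let $\psi\in C_0^\infty(\R\setminus\{0\})$ be real. For every $M>0$, $1\le p\le\infty$ and
$f\in L^2\cap L^p$ we have
\begin{equation}\label{eq.bern}
\bigg\|\psi\bigg(\frac{\sqrt\cH}{M}\bigg)f\bigg\|_p\le C\|f\|_p .
\end{equation}
\end{lem}

\begin{proof}
Write $P=P_M$. Then $\psi(\sqrt\cH/M)=Pg(P)$, where
$g(\lambda)=\lambda^{-1}\psi(\sqrt{\lambda^{-1}-1})$ belongs to $C_0^\infty((0,1))$. Setting
$k_y=M^2G_M(\cdot,y)$, we get
$$\big(\psi(\sqrt\cH/M)f\big)(y)=\langle g(P)f,k_y\rangle=\langle f,g(P)k_y\rangle .$$
It is enough to prove $\|g(P)k_y\|_1\le C$ uniformly in $y$. Indeed, this gives
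\eqref{eq.bern} for $p=\infty$. The case $p=1$ follows by duality, and the remaining cases by
the Riesz--Thorin theorem.

Let $w(x)=\min\{1+M|x-y|,N\}$ with $N\ge1$. By \eqref{eq.green}, the kernel of the commutator
$[w,P]$ at $(x,z)$ is bounded by $CM^2|x-z|e^{-M|x-z|/2}$. Hence $\|[w,P]\|\le C$, where
$\|\cdot\|$ is the operator norm on $L^2$. From the formulas
$$g(P)=\frac1{2\pi}\int_\R\hat g(t)e^{itP}dt,\qquad
[w,e^{itP}]=i\int_0^te^{i(t-r)P}[w,P]e^{irP}dr$$
we obtain $\|[w,g(P)]\|\le C\int|t\,\hat g(t)|\,dt\le C$. Using \eqref{eq.green} again, we find
$$\|wg(P)k_y\|_2\le\|g\|_\infty\|wk_y\|_2+\|[w,g(P)]\|\,\|k_y\|_2\le CM^{1/2}.$$
Let $N\to\infty$. The function $(1+M|x-y|)^{-1}$ has $L^2$ norm $(2/M)^{1/2}$, so the
Cauchy--Schwarz inequality gives $\|g(P)k_y\|_1\le C$.
\end{proof}

\section{Equivalence of the Besov norms}\label{s.eq}

In this section $(A,B)$ is either of the pairs $(\cH,\cH_0)$ and $(\cH_0,\cH)$. We write
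$P^A_M=M^2(A+M^2)^{-1}$, and similarly for $B$. The next lemma contains \eqref{eq.ao0}.

\begin{lem}\label{l.ao}
Let $\chi,\psi\in C_0^\infty(\R\setminus\{0\})$ be real. For all $M,\Lambda>0$,
$1\le p\le\infty$ and $f\in L^2\cap L^p$ we have
\begin{equation}\label{eq.ao}
\bigg\|\chi\bigg(\frac{\sqrt A}{M}\bigg)\psi\bigg(\frac{\sqrt B}{\Lambda}\bigg)f\bigg\|_p
\le C\min\bigg\{\Big(\frac\Lambda M\Big)^{1/p},\Big(\frac M\Lambda\Big)^{1/p'}\bigg\}\|f\|_p .
\end{equation}
\end{lem}

\begin{proof}
The adjoint of the operator in \eqref{eq.ao} has the same form, with $(\chi,A,M)$ and
$(\psi,B,\Lambda)$ interchanged. By duality we may therefore assume $\Lambda\le M$.

Put $u=\psi(\sqrt B/\Lambda)f$. Apply Lemma \ref{l.bern} to the cutoffs $\tau^2\psi(\tau)$ and
$(1+\tau^2)\psi(\tau)$. This bounds $\Lambda^{-2}Bu$ and $\tilde u=(1+\Lambda^{-2}B)u$ in $L^p$
by $C\|f\|_p$. Since $u=P^B_\Lambda\tilde u$, we deduce from \eqref{eq.P} that
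$$\|Bu\|_p\le C\Lambda^2\|f\|_p,\qquad \|u\|_\infty\le C\Lambda^{1/p}\|f\|_p .$$
With $\chi_1(\tau)=(1+\tau^{-2})\chi(\tau)$ we have
$$\chi\bigg(\frac{\sqrt A}{M}\bigg)u=\chi_1\bigg(\frac{\sqrt A}{M}\bigg)(1-P_M^A)u,\qquad
(1-P_M^A)u=M^{-2}P^B_MBu+(P^B_M-P^A_M)u .$$
Now Lemma \ref{l.bern}, \eqref{eq.P} and Lemma \ref{l.diff} give
$$\bigg\|\chi\bigg(\frac{\sqrt A}{M}\bigg)u\bigg\|_p
\le C\big(M^{-2}\|Bu\|_p+M^{-1/p}\|u\|_\infty\big)
\le C\bigg(\Big(\frac\Lambda M\Big)^2+\Big(\frac\Lambda M\Big)^{1/p}\bigg)\|f\|_p .$$
Since $\Lambda\le M$, this is \eqref{eq.ao}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
For $f\in L^2(\R)$ set
$$f_k=\varphi\bigg(\frac{\sqrt B}{2^k}\bigg)f,\qquad b_k=2^{ks}\|f_k\|_p,\qquad
a_j=2^{js}\bigg\|\varphi\bigg(\frac{\sqrt A}{2^j}\bigg)f\bigg\|_p .$$
We have to show that $\|a\|_{\ell^2}\le C\|b\|_{\ell^2}$, and we may assume $b\in\ell^2$. By
Lemma \ref{l.sob}, $Q(v)=0$ implies $v=0$, so zero is not an eigenvalue of $B$. Hence
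$f=\sum_kf_k$ in $L^2$. Choose a real $\psi\in C_0^\infty(\R\setminus\{0\})$ equal to $1$ on
the support of $\varphi$. Then
$$\varphi\bigg(\frac{\sqrt A}{2^j}\bigg)f=\sum_{k\in\Z}\varphi\bigg(\frac{\sqrt A}{2^j}\bigg)
\psi\bigg(\frac{\sqrt B}{2^k}\bigg)f_k .$$
The series converges in $L^2$, and hence almost everywhere along a subsequence of partial
sums. Fatou's lemma and Lemma \ref{l.ao} yield
$$a_j\le C\sum_{k\in\Z}c_{j-k}\,b_k,\qquad c_n=\min\big\{2^{n(s-1/p)},\,2^{n(s+1/p')}\big\}.$$
The condition $-1/p'<s<1/p$ means exactly that $c\in\ell^1(\Z)$. Young's inequality for
sequences gives $\|a\|_{\ell^2}\le C\|b\|_{\ell^2}$. The two choices of $(A,B)$ give the two
inequalities of the theorem.
\end{proof}

\begin{rem}
The same proof works if $\ell^2$ in \eqref{eq.bes} is replaced by $\ell^q$, $1\le q\le\infty$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cMT}]
Under either hypothesis, $W_\pm$ are bounded on $L^p(\R)$ for $1<p<\infty$, by the theorem of
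D'Ancona and Fanelli \cite{DF}. By \eqref{eq.int} it follows that
$\|W_\pm f\|_{\dot B^s_{p,\cH}(\R)}\le C\|f\|_{\dot B^s_p(\R)}$. It remains to apply Theorem
\ref{MT} to $W_\pm f\in L^2(\R)$.
\end{proof}

\section{The Jost function at zero energy and a Sobolev inequality}\label{s.jost}

For Schwartz potentials the following inequality is derived in \cite{CGV} from the distorted
Fourier transform. We need only one solution of the equation $h''=Vh$.

\begin{lem}\label{l.sob}
For all $v\in H^1(\R)$ we have
\begin{equation}\label{eq.GN}
\|v\|_\infty^2\le C\|v\|_2\,Q(v)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Choose $a\ge0$ with $\int_a^\infty t|V(t)|\,dt\le1/2$. By the contraction principle, the
equation
$$h(x)=1+\int_x^\infty(t-x)V(t)h(t)\,dt$$
has a real bounded continuous solution on $[a,\infty)$. It satisfies $h''=Vh$ and
$h(+\infty)=1$, and it extends to a $C^1$ solution of this linear equation on $\R$. For
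$\eta\in C_0^1(\R)$ we have, almost everywhere,
\begin{equation}\label{eq.gs}
|(h\eta)'|^2+V|h\eta|^2=h^2|\eta'|^2+\big(hh'|\eta|^2\big)' .
\end{equation}

We claim that $h$ has no zeros. Suppose $h(b)=0$. Take $\zeta\in C_0^\infty(\R)$ equal to $1$
near the origin, and set $u_L(x)=\mathbf 1_{x>b}\,h(x)\zeta(x/L)$. Then $u_L\in H^1(\R)$. Since
$h$ is bounded on $[b,\infty)$, integration of \eqref{eq.gs} over this half-line gives
$Q(u_L)\le C/L$. Fix a real $\chi\in C_0^\infty(\R)$ with $\chi(b)=1$. For large $L$ we have
$$Q(u_L,\chi)=\int_b^\infty(h'\chi)'\,dx=-h'(b).$$
The Cauchy--Schwarz inequality for the non-negative form $Q$ gives
$|h'(b)|^2\le Q(u_L)Q(\chi)\to0$ as $L\to\infty$. So $h(b)=h'(b)=0$ and $h\equiv0$, which is a
contradiction.

Thus $h>0$ on $\R$, and $C^{-1}\le h\le C$ on $[0,\infty)$. Any $v\in C_0^\infty(\R)$ can be
written as $v=h\eta$ with $\eta\in C_0^1(\R)$, and \eqref{eq.gs} gives $Q(v)=\|h\eta'\|_2^2$.
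For $y\ge0$ we obtain
$$|v(y)|^2\le C|\eta(y)|^2\le C\int_y^\infty|\eta|\,|\eta'|\,dx
\le C\|h\eta\|_2\|h\eta'\|_2=C\|v\|_2\,Q(v)^{1/2}.$$
The case $y\le0$ follows by the reflection $x\mapsto-x$, which preserves \eqref{eq.V} and
\eqref{eq.pos}. Both sides of \eqref{eq.GN} are continuous on $H^1(\R)$, so the inequality
extends to this space by density.
\end{proof}

\end{document}
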